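\documentclass[11pt,leqno,oneside]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\per}{per}

\title{A dimension-free stability estimate\\ for the strong Gaussian product inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

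\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
  We strengthen the Gaussian product inequality by a factor that measures the correlations.
  The estimate holds in every dimension, for all covariance matrices and all positive exponents, with one absolute constant.
  It has the right order both near independence and at complete dependence, and it yields a stable form of the real polarization inequality.
\end{abstract}

\section{Introduction and main result}

The purpose of this note is to sharpen the Gaussian product inequality as follows.

\begin{theorem}\label{t:main}
  There is an absolute constant $c>0$ with the following property.
  Let $(X_1,\dots,X_n)$ be a centered real Gaussian vector with non-zero variances and correlation matrix $\Sigma=(\sigma_{ij})$, and let $p_1,\dots,p_n\in(0,\infty)$.
  Then
  \begin{equation}\label{e:main}
    \E\Big[\prod_{i=1}^n|X_i|^{p_i}\Big]\ \geq\
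    \prod_{i=1}^n\Big(1+\frac{1}{1+p_i}\sum_{j\neq i}p_j\sigma_{ij}^2\Big)^{c\,p_i}\
    \prod_{i=1}^n\E\big[|X_i|^{p_i}\big].
  \end{equation}
\end{theorem}

The first product on the right exceeds $1$ unless the $X_i$ are independent.
Thus \eqref{e:main} contains, equality cases included, the theorem of Herry, Malicet and Poly \cite{HMP} for $n=3$ and even exponents, and its recent extension by Ouimet and Greaves \cite{OG} to all dimensions and exponents.
Some notation will make it easier to discuss the size of the gain.

\begin{definition}
  In the setting of Theorem~\ref{t:main}, the \emph{deficit} is
  \[
    D=\log\frac{\E\big[\prod_i|X_i|^{p_i}\big]}{\prod_i\E\big[|X_i|^{p_i}\big]}.
  \]
  We also set
  \[
    q_i=1+p_i,\qquad s_i=\sum_{j\neq i}p_j\sigma_{ij}^2,\qquad
    T_i=p_i\log\Big(1+\frac{s_i}{q_i}\Big),\qquad T=\sum_{i=1}^nT_i .
  \]
\end{definition}

Theorem~\ref{t:main} then reads $D\geq cT$.
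The value of $c$ given by the proof is extremely small.
If one gives up the logarithmic growth in $s_i$, a practical constant is available.

\begin{theorem}\label{t:explicit}
  In the setting of Theorem~\ref{t:main},
  \begin{equation}\label{e:explicit}
    D\ \geq\ \frac17\sum_{i<j}\frac{p_ip_j\,\sigma_{ij}^2}{1+\min(p_i,p_j)+s_i+s_j}.
  \end{equation}
\end{theorem}

For instance, suppose that all the exponents equal $p$, and let $h=\|\Sigma-I\|_{\HS}^2=\sum_{i\neq j}\sigma_{ij}^2$.
Then $s_i+s_j\leq ph$, so $D\geq p^2h/(14(1+p+ph))$.
A singular $\Sigma$ has $h\geq1$, hence a deficit of at least $p^2/(14+28p)$, whatever the dimension.
The next statement explains in what sense the two theorems are sharp.

\begin{proposition}\label{p:sharp}
  The deficit satisfies the following bounds.
  \begin{enumerate}[(a),nosep]
    \item If $X_1=\dots=X_n$, then $D\leq\frac32T$ for all $n$ and all exponents.
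    \item If all the exponents equal $p$ and $\|\Sigma-I\|_{\op}\leq\frac1{4(1+p)}$, then
    \[
      \frac{p^2}{15(1+p)}\,\|\Sigma-I\|_{\HS}^2\ \leq\ D\ \leq\ 3(1+p)^2\,\|\Sigma-I\|_{\HS}^2\ \leq\ \frac{6(1+p)^3}{p^2}\,T .
    \]
    \item In \eqref{e:explicit}, the constant $\frac17$ cannot be replaced by a number larger than $\frac12$.
  \end{enumerate}
\end{proposition}

The inequality $D\geq0$ was conjectured by Frenkel \cite{Fre} for equal even exponents, and by Li and Wei \cite{LW} in general.
The earlier results closest to ours are gathered below.

\begin{theorem}\label{t:known}
  The following facts are known.
  \begin{enumerate}[(a),nosep]
    \item \textup{(\cite{Fre})} $D\geq0$ when all the exponents equal $2$.
    \item \textup{(\cite{LHS})} $D\geq0$ when $n=3$ and the exponents are equal and even.
    \item \textup{(\cite{HMP})} $D\geq0$ when $n=3$ and the exponents are even, with equality only for $\Sigma=I$.
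    \item \textup{(\cite{OG})} $D\geq0$ for all $n$ and all positive exponents, with equality only for $\Sigma=I$.
  \end{enumerate}
\end{theorem}

Remainder terms were found for $n=2$, where the joint moment is a hypergeometric function, by Hu, Zhao and Zhou, who asked for a three dimensional version \cite[Remark~4.3]{HZZ}.
We know of no earlier remainder term that covers all covariances and all exponents, even for $n=3$.

Our starting point is the proof of Ouimet and Greaves.
We borrow from it a change of variables, the orthogonality relations that come with it (Lemma~\ref{l:orth}), and the use of Jensen's inequality in Lemma~\ref{l:gibbs}, whose simplest case is their inequality $D\geq0$.
Closely related identities appear in the solution of the polarization problem by Mart\'inez and Ortega-Moreno \cite{MO1} and, as pointed out in \cite{MO2}, the most basic one goes back to Aomoto and Forrester \cite{AF}.
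What is new here is the estimate of the loss in Jensen's inequality.
This loss is a relative entropy.
We bound it from below by a sum with one term per coordinate, and we bound each term by testing it against a quadratic variable whose moments can be computed.
The coordinates whose tails spoil this computation are handled by a random translation.

Theorem~\ref{t:main} has the following consequences, with the same constant $c$.

\begin{corollary}\label{c:main}
  Let $n\geq1$.
  \begin{enumerate}[(a),nosep]
    \item If the $X_i$ have variance $1$ and all $p_i\geq1$, then $X$ can be coupled with a standard Gaussian vector $G$ so that $\E\big[|X-G|^2\big]\leq 2D/c$.
    \item For all unit vectors $x_1,\dots,x_n$ in a Euclidean space,
    \[
      \max_{|y|=1}\prod_{i=1}^n|\langle x_i,y\rangle|\ \geq\ n^{-n/2}\prod_{i=1}^n\Big(\sum_{j=1}^n\langle x_i,x_j\rangle^2\Big)^{c}.
    \]
    \item Every positive semidefinite Hermitian matrix $A=(a_{ij})$ of size $n$ with unit diagonal satisfies
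    $\per A\geq\prod_i\big(\sum_j|a_{ij}|^2\big)^{c/4}$.
  \end{enumerate}
\end{corollary}

\begin{remark}
  Without its last product, (b) is the real polarization inequality of \cite{MO1}.
  Part (c) refines Marcus's inequality $\per A\geq1$ \cite{Mar}; a different refinement, $\per A\geq\|A\|_{\HS}^2/n$, is due to Grone and Pierce \cite{GP}.
  The inequality $D\geq0$ has also been extended, without remainder, to completely monotone functions of the $X_i^{-2}$ \cite{MO2} and to disjoint principal minors of Wishart matrices \cite{Wan}.
  For two such minors, a quantitative form is given in \cite{GOR}.
\end{remark}

\section{Proof of the main result}

By homogeneity, the $X_i$ may be taken of variance $1$, and we realize $X$ as $\Sigma^{1/2}G$ with $G=(G_1,\dots,G_n)$ standard Gaussian.
Both sides of \eqref{e:main} and \eqref{e:explicit} are continuous in $\Sigma$.
While proving them, we therefore assume that $\Sigma$ is invertible, and we denote by $f$ the density of $X$.
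For $S\subset[n]=\{1,\dots,n\}$ and $x\in\R^n$, we write
\[
  p(S)=\sum_{j\in S}p_j,\qquad s_i(S)=\sum_{j\in S\setminus\{i\}}p_j\sigma_{ij}^2,\qquad x_S=\prod_{j\in S}x_j,
\]
and $\Sigma_S$ is the principal submatrix indexed by $S$, with $x_\emptyset=\det\Sigma_\emptyset=1$.
For $t\in(0,\infty)^n$ and $u\in(\R\setminus\{0\})^n$, let
\[
  F_t(u)=u-\Sigma\,(t_1/u_1,\dots,t_n/u_n)^{\mathsf T}.
\]

To each set $B\subset[n]$ we attach an auxiliary random triple $(\nu,b,U)$.
The variables $\nu_1,\dots,\nu_n$, $b_1,\dots,b_n$ are independent.
The variable $\nu_i$ has the gamma density $t^{p_i-1}e^{-t}/\Gamma(p_i)$, so that $\E[\nu_i]=p_i$ and $\E[\nu_i^2]=p_iq_i$.
The variable $b_j$ is centered Gaussian with variance $p_j$ if $j\in B$, and $b_j=0$ otherwise.
Given $(\nu,b)$, the vector $U$ has density $u\mapsto f(F_\nu(u)-\Sigma b)$.
We define $V$ and $Y$ by
\begin{equation}\label{e:model}
  U_iV_i=\nu_i,\qquad U=Y+\Sigma b+\Sigma V .
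\end{equation}
We write $\E_B$ for the expectation when the set $B$ has to be specified.
The first lemma is contained in the proof of \cite[Theorem~1]{OG}; its short proof is included for the reader's convenience.

\begin{lemma}\label{l:orth}
  The conditional density of $U$ has total mass $1$.
  The vector $Y$ has density $f$ and is independent of $(\nu,b)$, the vectors $U$ and $V$ have moments of all orders, and
  \begin{equation}\label{e:orth}
    \E\big[V_SV_{S'}\mid\nu,b,Y\big]=\mathbf 1_{S=S'}\,\frac{\nu_S}{\det\Sigma_S},\qquad S,S'\subset[n].
  \end{equation}
\end{lemma}

\begin{proof}
  Fix $t\in(0,\infty)^n$ and $x\in\R^n$.
  The solutions of $F_t(u)=x$ are the critical points of $\frac12\langle u-x,\Sigma^{-1}(u-x)\rangle-\sum_it_i\log|u_i|$.
  On each open orthant, this function is strictly convex and tends to $+\infty$ at the boundary and at infinity.
  So there is exactly one solution in each orthant.
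  Put
  \[
    \Delta(u,u')=\det\Big(I+\Sigma\diag\Big(\frac{t_i}{u_iu_i'}\Big)\Big)=\sum_{S\subset[n]}\frac{t_S\det\Sigma_S}{u_Su'_S}.
  \]
  The Jacobian of $F_t$ is $\Delta(u,u)>0$, so $F_t$ maps each orthant diffeomorphically onto $\R^n$.
  If $u\neq u'$ are two solutions, the matrix defining $\Delta(u,u')$ sends $u-u'$ to $F_t(u)-F_t(u')=0$, whence $\Delta(u,u')=0$.
  Consequently, the $2^n\times2^n$ matrix
  \[
    \bigg(\frac1{u_S}\sqrt{\frac{t_S\det\Sigma_S}{\Delta(u,u)}}\bigg)_{u\in F_t^{-1}(x),\ S\subset[n]}
  \]
  has orthonormal rows.
  Its columns are then orthonormal too, which means that
  \[
    \sum_{u\in F_t^{-1}(x)}\frac1{\Delta(u,u)}\,\frac{t_S}{u_S}\,\frac{t_{S'}}{u_{S'}}=\mathbf 1_{S=S'}\frac{t_S}{\det\Sigma_S}.
  \]
  In particular, the weights $1/\Delta(u,u)$ sum to $1$.
  Now condition on $(\nu,b)$ and change variables to $y=F_\nu(u)-\Sigma b$ on each orthant.
  We find that the total mass is $1$, that $Y$ has conditional density $f$, and that given $(\nu,b,Y)$ the vector $U$ is distributed on $F_\nu^{-1}(Y+\Sigma b)$ according to these weights.
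  This gives \eqref{e:orth}.
  Finally, \eqref{e:model} implies $\langle V,\Sigma V\rangle=\sum_i\nu_i-\langle V,Y+\Sigma b\rangle$.
  Thus $|V|$ is at most a constant multiple of $(\sum_i\nu_i)^{1/2}+|Y+\Sigma b|$, and all moments are finite.
\end{proof}

The next lemma says that when $D$ and $p(B)$ are small, the $V_i^2$ behave like independent chi-square variables, independent of $(U,b)$.
It is an instance of the Gibbs variational principle.
Let $\chi=(\chi_1,\dots,\chi_n)$ have independent chi-square coordinates with $p_1,\dots,p_n$ degrees of freedom, so that $\E[e^{\theta\chi_i}]=(1-2\theta)^{-p_i/2}$ for $\theta<\frac12$.

\begin{lemma}\label{l:gibbs}
  Let $g$ be a Borel function such that $\E[e^{g(u,\beta,\chi)}]\leq1$ for all $u,\beta\in\R^n$.
  If $\bar g=g(U,b,(V_1^2,\dots,V_n^2))$ has an integrable negative part, then
  \[
    \E_B[\bar g]\leq D+\tfrac12p(B).
  \]
\end{lemma}

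\begin{proof}
  Set
  \[
    L=\log\frac{f(U)}{f(Y)}+\sum_i\nu_i-\frac{|V|^2}2
     =-\langle Y,V+b\rangle-\frac{\langle V+b,\Sigma(V+b)\rangle}2+\sum_i\nu_i-\frac{|V|^2}2 .
  \]
  By \eqref{e:orth}, $V$ is centered given $(\nu,b,Y)$, and $\E[V_iV_j]=p_i\mathbf 1_{i=j}$.
  As $\sigma_{ii}=1$, we get $\E[L]=-p(B)/2$.
  Multiplying the conditional law of $(\nu,U)$ given $b$ by $e^L$ produces the measure
  \[
    f(u)\,du\,\prod_i\frac{t_i^{p_i-1}e^{-t_i^2/(2u_i^2)}}{\Gamma(p_i)}\,dt_i
    =f(u)\,du\,\prod_i\frac{|u_i|^{p_i}}{\E[|G_1|^{p_i}]}\;\frac{w_i^{p_i/2-1}e^{-w_i/2}}{2^{p_i/2}\Gamma(p_i/2)}\,dw_i .
  \]
  Here $w_i=t_i^2/u_i^2$, and we used the duplication formula in the form $\Gamma(p)=2^{p/2-1}\Gamma(p/2)\,\E[|G_1|^p]$.
  The last fraction is the density of $\chi_i$.
  Integrating first in $w$ gives $\E[e^{L+\bar g}]\leq e^D$, and Jensen's inequality completes the proof.
\end{proof}

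Given a total order $\prec$ on $[n]$, we define
\[
  \mathcal F_i=\sigma\big(U,\,b,\,(V_j)_{j\prec i}\big),\qquad
  r_i=\frac{\E_B[V_i^2\mid\mathcal F_i]}{p_i},\qquad
  \varphi(r)=r-1-\log r\geq0 .
\]

\begin{lemma}\label{l:sum}
  For every $B$ and every order,
  \begin{equation}\label{e:sum}
    \sum_{i=1}^np_i\,\E_B[\varphi(r_i)]\leq2D+p(B).
  \end{equation}
\end{lemma}

\begin{proof}
  Since $V_j$ has the sign of $U_j$ and $V_i^2>0$, we can write $r_i$ as a Borel function of $(U,b,(V_j^2)_{j\prec i})$ with values in $(0,\infty)$.
  Denote this function by $r_i(u,\beta,w)$, and let
  \[
    g(u,\beta,w)=\frac12\sum_i\Big(w_i-\frac{w_i}{r_i(u,\beta,w)}-p_i\log r_i(u,\beta,w)\Big).
  \]
  For a fixed $r>0$ we have $\E[e^{(1-1/r)\chi_i/2}]=r^{p_i/2}$.
  Integrating out the $\chi_i$ in decreasing order for $\prec$, we find $\E[e^{g(u,\beta,\chi)}]=1$.
  Moreover, $\E[V_i^2/r_i]=p_i=\E[V_i^2]$, $\E[r_i]=1$ and $-\log r_i\geq1-r_i$.
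  So Lemma~\ref{l:gibbs} applies, and $\E[\bar g]=\frac12\sum_ip_i\E[\varphi(r_i)]$.
\end{proof}

The terms of \eqref{e:sum} will be estimated by duality.

\begin{lemma}\label{l:dual}
  For every $\lambda>0$ and every random variable $H\geq0$ with moments of all orders,
  \begin{equation}\label{e:dual}
    \log(1+\lambda)\,\E\big[|1-r_i|H\big]^2\leq\E[\varphi(r_i)]\;\E\big[(1+\lambda r_i)H^2\big].
  \end{equation}
\end{lemma}

\begin{proof}
  For $r,t>0$ we have $\frac{1+\lambda r}{t+r}\geq\min(\lambda,1/t)$.
  Computing both integrals by partial fractions,
  \[
    \varphi(r)=\int_0^\infty\frac{(1-r)^2\,dt}{(1+t)^2(t+r)}
    \geq\frac{(1-r)^2}{1+\lambda r}\int_0^\infty\frac{\min(\lambda,1/t)}{(1+t)^2}\,dt
    =\log(1+\lambda)\,\frac{(1-r)^2}{1+\lambda r}.
  \]
  It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

By a \emph{test variable} for the index $i$, we mean a product $Z=U_i\zeta$ where, for some real numbers $a_j$,
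\[
  \text{either}\quad\zeta=\sum_{j\in J}a_jV_j\ \text{ with }J\subset\{j:j\prec i\},
  \qquad\text{or}\quad\zeta=\sum_{j\in J}a_jb_j\ \text{ with }J\subset B\setminus\{i\}.
\]
Such a $Z$ is $\mathcal F_i$-measurable.
Since $U_iV_i=\nu_i$, we have $p_i\E[r_iZ]=\E[\nu_iV_i\zeta]$ and $p_i\E[r_iZ^2]=\E[\nu_i^2\zeta^2]$.
As $i\notin J$, \eqref{e:model} and \eqref{e:orth} give, for both kinds of test variables,
\begin{equation}\label{e:test}
  \E[Z]=\sum_{j\in J}p_j\sigma_{ij}a_j,\qquad\E[r_iZ]=0,\qquad\E[r_iZ^2]=q_i\sum_{j\in J}p_ja_j^2 .
\end{equation}

We begin with Theorem~\ref{t:explicit}, in which the method appears without truncation or translation.

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
  Take $B=\emptyset$, and let $Z=U_i\sum_{j\in J}a_jV_j$ with $i\notin J$.
  We claim that
  \begin{equation}\label{e:fourth}
    \E_\emptyset[Z^2]\leq\sum_{j\in J}p_ja_j^2\,(q_i+5s_i+4s_j).
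  \end{equation}
  Writing $U_i=\sigma_{ij}U_j+(U_i-\sigma_{ij}U_j)$ and using \eqref{e:model}, we obtain
  \[
    U_iV_j=\sigma_{ij}\nu_j+(Y_i-\sigma_{ij}Y_j)V_j+\sum_{k\neq j}(\sigma_{ik}-\sigma_{ij}\sigma_{jk})V_jV_k .
  \]
  Only square-free monomials in $V$ appear, so \eqref{e:orth} can be used.
  Put $a_j=0$ for $j\notin J$, and $\tau_{jk}=(\sigma_{ik}-\sigma_{ij}\sigma_{jk})(1-\sigma_{jk}^2)^{-1/2}$ for $j\neq k$.
  Since $\nu_j$ has variance $p_j$ and $Y_i-\sigma_{ij}Y_j$ has variance $1-\sigma_{ij}^2$, we get
  \begin{equation}\label{e:exact}
    \E[Z^2]=\Big(\sum_jp_j\sigma_{ij}a_j\Big)^2+\sum_jp_ja_j^2+\sum_{j<k}p_jp_k\,(a_j\tau_{jk}+a_k\tau_{kj})^2 .
  \end{equation}
  The first term is at most $s_i\sum_jp_ja_j^2$.
  The number $\tau_{jk}$ is the correlation between $X_i$ and $X_k-\sigma_{jk}X_j$, so $|\tau_{jk}|\leq1$.
  As $a_i=0$, the pairs containing $i$ contribute at most $p_i\sum_jp_ja_j^2$ to the last sum in \eqref{e:exact}.
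  For the other pairs, the identity
  \[
    \tau_{jk}=\sigma_{ik}(1-\sigma_{jk}^2)^{1/2}-\sigma_{jk}\tau_{kj}
  \]
  shows that $\tau_{jk}^2\leq2\sigma_{ik}^2+2\sigma_{jk}^2$.
  Their contribution is thus at most
  \[
    2\sum_jp_ja_j^2\sum_{k\neq i,j}p_k\tau_{jk}^2\leq4\sum_jp_ja_j^2(s_i+s_j),
  \]
  and \eqref{e:fourth} is proved.

  Choose an order for which $j\prec i$ implies $p_j\geq p_i$.
  Take $J=\{j:j\prec i\}$ and
  \[
    a_j=\frac{\sigma_{ij}}{q_i+s_i+s_j},\qquad\gamma_i=\sum_{j\prec i}\frac{p_j\sigma_{ij}^2}{q_i+s_i+s_j}.
  \]
  By \eqref{e:test} and \eqref{e:fourth}, $\E[(1-r_i)Z]=\gamma_i$ and $\E[(1+4r_i)Z^2]\leq5\gamma_i$.
  Hence \eqref{e:dual}, with $H=|Z|$ and $\lambda=4$, gives $\E[\varphi(r_i)]\geq\frac{\log5}5\gamma_i$.
  By \eqref{e:sum}, $D\geq\frac{\log5}{10}\sum_ip_i\gamma_i$.
  This implies \eqref{e:explicit}, because $\frac{\log5}{10}>\frac17$.
\end{proof}

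To reach Theorem~\ref{t:main}, we have to get rid of the term $s_j$ in \eqref{e:fourth}.
The following criterion asks for a second moment bound only after a part of $Z$ that is small in $L^1$ has been removed.

\begin{proposition}\label{p:local}
  Assume that $s_i>0$.
  Let $Z$ be a test variable for $i$ with $a_j=\sigma_{ij}$, such that $v=s_i(J)$ satisfies $v\geq s_i/6$.
  Suppose that, for some $\kappa>0$ and some random variable $\Xi\geq0$,
  \begin{equation}\label{e:local}
    \E\big[(|Z|-\Xi)_+\big]\leq\frac v2,\qquad\E[\Xi^2]\leq\kappa\,v\,(q_i+s_i).
  \end{equation}
  Then $T_i\leq48(\kappa+2)\,p_i\,\E[\varphi(r_i)]$.
\end{proposition}

\begin{proof}
  Let $H=\min(|Z|,\Xi)$ on $\{r_i<1\}$, and $H=|Z|$ on $\{r_i\geq1\}$.
  By \eqref{e:test} and \eqref{e:local},
  \[
    v=\E[(1-r_i)Z]\leq\E\big[|1-r_i|H\big]+\frac v2 .
  \]
  Put $x=s_i/q_i$ and $\lambda=1+x$.
  Since $H^2\leq\Xi^2+r_iZ^2$ and $H\leq|Z|$,
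  \[
    \E\big[(1+\lambda r_i)H^2\big]\leq\kappa v(q_i+s_i)+(1+\lambda)q_iv\leq(\kappa+2)\,v\,(q_i+s_i).
  \]
  Inserting these two bounds in \eqref{e:dual} yields
  \[
    \E[\varphi(r_i)]\geq\frac{v\log(2+x)}{4(\kappa+2)(q_i+s_i)}\geq\frac1{24(\kappa+2)}\cdot\frac{x\log(2+x)}{1+x}.
  \]
  To conclude, note that $(1+x)\log(1+x)\leq x\,(1+\log(1+x))\leq2x\log(2+x)$, where we used $\log(1+x)\leq x$ and $e(1+x)\leq(2+x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  We fix the absolute constants
  \[
    K=e^{576},\qquad\delta=\frac1{240K},\qquad M=4\log\frac{8\sqrt2}\delta,\qquad N=5KM+48 ,
  \]
  and we set aside two families of indices:
  \[
    B_1=\{j:s_j>Kq_j\},\qquad
    B_2=\big\{j:p_j>1\text{ and }\E_\emptyset[(V_j^2-Mp_j)_+]>\delta p_j\big\}.
  \]
  Let $B=B_1\cup B_2$.
  We first bound $p(B)$.
  For $j\in B_1$ we have $T_j\geq576\,p_j$, so $p(B_1)\leq T/576$.
  For $p_j>1$,
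  \[
    \E\big[e^{(\chi_j-Mp_j)_+/4}\big]\leq1+\big(\sqrt2\,e^{-M/4}\big)^{p_j}\leq1+\frac\delta8\leq e^{\delta p_j/8}.
  \]
  We may therefore apply Lemma~\ref{l:gibbs}, under $\E_\emptyset$, to the function
  \[
    g(u,\beta,w)=\sum_{j\in B_2}\Big(\frac{(w_j-Mp_j)_+}4-\frac{\delta p_j}8\Big).
  \]
  It gives $\frac\delta8p(B_2)\leq D$.
  Altogether,
  \begin{equation}\label{e:bad}
    p(B)\leq\frac T{576}+\frac{8D}\delta .
  \end{equation}

  Split the remaining indices into $J_1=\{j\notin B:p_j\leq1\}$ and $J_2=\{j\notin B:p_j>1\}$.
  Fix $i$ with $s_i>0$; the other indices have $T_i=0$.
  Since $s_i=s_i(J_1)+s_i(J_2)+s_i(B)$, at least one of the three cases below occurs.

  \paragraph{Case 1.}
  Suppose that $s_i(J_1)\geq s_i/3$.
  We work under $\E_\emptyset$.
  Let $\prec$ be the usual order on $[n]$ or its reverse, chosen so that $J=\{j\in J_1:j\prec i\}$ satisfies $v=s_i(J)\geq s_i/6$.
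  Let $Z=U_i\sum_{j\in J}\sigma_{ij}V_j$.
  Every $j\in J$ has $s_j\leq2K$, so \eqref{e:fourth} gives
  \[
    \E[Z^2]\leq v\,(q_i+5s_i+8K)\leq3N\,v\,(q_i+s_i).
  \]
  Proposition~\ref{p:local}, with $\Xi=|Z|$, then shows that
  \begin{equation}\label{e:case12}
    T_i\leq48(3N+2)\,p_i\,\E_\emptyset[\varphi(r_i)].
  \end{equation}

  \paragraph{Case 2.}
  Suppose that $s_i(J_2)\geq s_i/3$.
  We work under $\E_\emptyset$ again, and choose the usual order or its reverse so that $J=\{j\in J_2:j\prec i\}$ satisfies $v=s_i(J)\geq s_i/6$.
  Let $\zeta=\sum_{j\in J}\sigma_{ij}V_j$ and $Z=U_i\zeta$.

  We start by controlling the tail of $\zeta^2$.
  Call two distinct indices $j,k\in J$ \emph{close} if $\sigma_{jk}^2>\frac12$.
  The exponents of the indices close to $j$ add up to at most $2s_j\leq2Kq_j\leq4Kp_j$.
  We expand $\zeta^2$, and for each close pair we use
  \[
    2\,\sigma_{ij}V_j\,\sigma_{ik}V_k\leq\frac{p_k}{p_j}\sigma_{ij}^2V_j^2+\frac{p_j}{p_k}\sigma_{ik}^2V_k^2 .
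  \]
  This leads to
  \[
    \zeta^2\leq(1+4K)\sum_{j\in J}\sigma_{ij}^2V_j^2+\Theta
    \leq5KMv+5K\sum_{j\in J}\sigma_{ij}^2(V_j^2-Mp_j)_++\Theta,
  \]
  where $\Theta$ is the sum of the terms $2\sigma_{ij}\sigma_{ik}V_jV_k$ over the pairs $j<k$ in $J$ that are not close.
  By \eqref{e:orth}, these terms are orthogonal and $\E[V_j^2V_k^2]\leq2p_jp_k$ for such pairs, so $\E[\Theta^2]\leq4v^2$.
  Since $(\Theta-48v)_+\leq\Theta^2/(192v)$, and since every $j\in J$ has $\E[(V_j^2-Mp_j)_+]\leq\delta p_j$,
  \begin{equation}\label{e:tail}
    \E\big[(|\zeta|-\sqrt{Nv})_+^2\big]\leq\E\big[(\zeta^2-Nv)_+\big]\leq5K\delta v+\frac v{48}=\frac v{24}.
  \end{equation}

  Next, let $\eta=\sum_{k\neq i}\sigma_{ik}V_k$, so that $U_i=V_i+Y_i+\eta$ and $\E[\eta^2]=s_i\leq6v$.
  As $U_iV_i=\nu_i$, one of $|U_i|$ and $|V_i|$ is at most $\sqrt{\nu_i}$.
  In both situations, $|U_i|\leq\sqrt{\nu_i}+|Y_i|+|\eta|$.
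  We set
  \[
    \Xi=\sqrt{\nu_i}\,|\zeta|+|Y_i|\,|\zeta|+\sqrt{Nv}\,|\eta| .
  \]
  Then $(|Z|-\Xi)_+\leq|\eta|\,(|\zeta|-\sqrt{Nv})_+$.
  By \eqref{e:tail} and the Cauchy--Schwarz inequality, the expectation of this variable is at most $(6v\cdot v/24)^{1/2}=v/2$.
  Furthermore, \eqref{e:orth} gives $\E[\nu_i\zeta^2]=p_iv$ and $\E[Y_i^2\zeta^2]=v$, whence
  \[
    \E[\Xi^2]\leq3\,(p_iv+v+Nvs_i)\leq3N\,v\,(q_i+s_i).
  \]
  By Proposition~\ref{p:local}, the bound \eqref{e:case12} holds in this case as well.

  \paragraph{Case 3.}
  Suppose that $s_i(B)\geq s_i/3$.
  This time we work under $\E_B$, with the usual order.
  Take $J=B\setminus\{i\}$, $v=s_i(B)$, $\zeta=\sum_{j\in J}\sigma_{ij}b_j$ and $Z=U_i\zeta$.
  By Lemma~\ref{l:orth}, $\E[U_i^2\mid b]=q_i+s_i+(\Sigma b)_i^2$.
  The variables $\zeta$ and $(\Sigma b)_i$ are centered and jointly Gaussian; the first has variance $v$, and the second has variance at most $p_i+s_i$.
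  Therefore
  \[
    \E[Z^2]\leq v\,(q_i+s_i)+3v\,(p_i+s_i)\leq4v\,(q_i+s_i).
  \]
  Proposition~\ref{p:local}, with $\Xi=|Z|$ and $\kappa=4$, gives
  \begin{equation}\label{e:case3}
    T_i\leq288\,p_i\,\E_B[\varphi(r_i)].
  \end{equation}

  \paragraph{Conclusion.}
  We sum \eqref{e:case12} and \eqref{e:case3} over the indices concerned.
  We then use \eqref{e:sum} three times: under $\E_\emptyset$ for each of the two orders, and once under $\E_B$.
  Together with \eqref{e:bad}, this yields
  \[
    T\leq192(3N+2)D+288\,\big(2D+p(B)\big)\leq\frac T2+\Big(192(3N+2)+576+\frac{2304}\delta\Big)D .
  \]
  As $T$ is finite and $N,\delta$ are absolute constants, the theorem follows.
\end{proof}

It remains to prove the two complementary statements of the introduction.
From now on, $\Sigma$ may be singular.

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
  (a) Let $\ell(p)=\log\E[|G_1|^p]=\log\big(2^{p/2}\pi^{-1/2}\Gamma(\frac{1+p}2)\big)$.
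  We have $\ell(0)=0$ and $\ell''(p)=\sum_{k\geq0}(1+p+2k)^{-2}\leq\frac3{2(1+p)}$, so that
  \[
    \frac d{dp}\,\frac{\ell(p)}p=\int_0^1t\,\ell''(tp)\,dt\leq\frac3{2(1+p)}.
  \]
  With $P=\sum_ip_i$, we have $s_i=P-p_i$, and
  \[
    D=\sum_ip_i\Big(\frac{\ell(P)}P-\frac{\ell(p_i)}{p_i}\Big)\leq\frac32\sum_ip_i\log\frac{1+P}{1+p_i}=\frac32T .
  \]

  (b) Put $q=1+p$ and $h=\|\Sigma-I\|_{\HS}^2$.
  We have $s_i\leq p\|\Sigma-I\|_{\op}^2\leq\frac1{64}$.
  The first inequality thus follows from \eqref{e:explicit}, and the third from $\log(1+x)\geq x/2$ on $[0,1]$.
  For the second, let $W_1,\dots,W_n$ be independent with density proportional to $|w|^pe^{-w^2/2}$.
  Since $I-\Sigma^{-1}\leq\Sigma-I$ as quadratic forms,
  \[
    e^D=(\det\Sigma)^{-1/2}\,\E\big[e^{\langle W,(I-\Sigma^{-1})W\rangle/2}\big]
    \leq(\det\Sigma)^{-1/2}\,\E\big[e^{\sum_{i<j}\sigma_{ij}W_iW_j}\big].
  \]
  As $\Sigma-I$ has trace $0$ and $x-\log(1+x)\leq x^2$ for $|x|\leq\frac12$, we have $(\det\Sigma)^{-1/2}\leq e^{h/2}$.
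  We bound the last expectation by the usual decoupling argument, as in \cite{RV}.
  The exponent is the average, over all $S\subset[n]$, of $Q_S(W)=2\sum_{i\in S,\,j\notin S}\sigma_{ij}W_iW_j$.
  By convexity, it suffices to bound each $\E[e^{Q_S(W)}]$.
  The variable $W_i$ is symmetric and $\E[W_i^{2k}]=q(q+2)\cdots(q+2k-2)\leq q^k\E[G_i^{2k}]$, so $\E[e^{tW_i}]\leq\E[e^{t\sqrt qG_i}]$ for all $t\in\R$.
  Since $Q_S$ is affine in each variable, we can replace the $W_i$ by $\sqrt qG_i$ one at a time.
  The singular values $\mu_k$ of the block $(\sigma_{ij})_{i\in S,\,j\notin S}$ satisfy $\mu_k\leq\frac1{4q}$ and $\sum_k\mu_k^2\leq h/2$, and we obtain
  \[
    \E[e^{Q_S(W)}]\leq\E[e^{qQ_S(G)}]=\prod_k(1-4q^2\mu_k^2)^{-1/2}\leq\prod_ke^{4q^2\mu_k^2}\leq e^{2q^2h}.
  \]
  Hence $D\leq(\frac12+2q^2)h\leq3q^2h$.

  (c) Take $n=2$, $p_1=p<2$, $p_2=2$ and $\sigma_{12}=\sigma\neq0$.
  Conditioning on $X_1$ gives $D=\log(1+p\sigma^2)$, while the sum in \eqref{e:explicit} equals $2p\sigma^2/(1+p+(2+p)\sigma^2)$.
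  The ratio of these quantities tends to $\frac12$ as $p,\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
  For a matrix $A$ with unit diagonal, let $\Lambda(A)=\sum_i\log\sum_j|a_{ij}|^2$.
  By concavity, $T_i\geq\frac{p_i}{q_i}\log(1+s_i)$.
  So Theorem~\ref{t:main} gives
  \begin{equation}\label{e:rows}
    D\geq\tfrac c2\,\Lambda(\Sigma)\qquad\text{whenever all }p_i\geq1 .
  \end{equation}

  (a) Since $\sigma_{ii}=1$, the spectral theorem and Jensen's inequality give $(\Sigma\log\Sigma)_{ii}\leq\log\big((\Sigma^2)_{ii}\big)$.
  The eigenvalues $\lambda_k$ of $\Sigma$ sum to $n$, so
  \[
    \E\big[|\Sigma^{1/2}G-G|^2\big]=\sum_k(\sqrt{\lambda_k}-1)^2\leq\sum_k(\lambda_k\log\lambda_k-\lambda_k+1)=\operatorname{tr}(\Sigma\log\Sigma)\leq\Lambda(\Sigma),
  \]
  and we conclude by \eqref{e:rows}.

  (b) We use the limiting argument of \cite{Fre}.
  Let $m$ be the maximum in the statement, and let $G'$ be a standard Gaussian vector in the ambient space.
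  Theorem~\ref{t:main}, applied to $X_i=\langle x_i,G'\rangle$ with all exponents equal to $p$, gives
  \[
    m^p\,\E\big[|G'|^{np}\big]\geq e^{cT}\,\E\big[|G_1|^p\big]^n .
  \]
  Take $p$-th roots and let $p\to\infty$.
  Then $T/p\to\Lambda(\Sigma)$, while $\E[|G'|^t]^{1/t}$ and $\E[|G_1|^t]^{1/t}$ are both equivalent to $\sqrt{t/e}$ as $t\to\infty$.
  Thus $m\geq n^{-n/2}e^{c\Lambda(\Sigma)}$.

  (c) Let $\xi$ be a circular complex Gaussian vector with $\E[\xi_j\overline{\xi_k}]=a_{jk}$, so that $\per A=\E[\prod_j|\xi_j|^2]$ by Wick's formula.
  Let $\omega_1,\dots,\omega_n$ be independent, uniform on the unit circle, and independent of $\xi$.
  Put $X_j=\sqrt2\operatorname{Re}(\omega_j\xi_j)$.
  Averaging over $\omega$ first shows that $\per A=\E[\prod_jX_j^2]$.
  Given $\omega$, the vector $X$ is centered Gaussian with covariance $\Sigma^\omega=(\operatorname{Re}(\omega_j\overline{\omega_k}a_{jk}))_{j,k}$.
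  The variable $\sum_{k\neq j}(\Sigma^\omega_{jk})^2$ lies between $0$ and $\sum_{k\neq j}|a_{jk}|^2$, and its mean is half of this upper bound.
  The concavity of $x\mapsto\log(1+x)$ then gives $\E[\Lambda(\Sigma^\omega)]\geq\frac12\Lambda(A)$.
  By \eqref{e:rows} and Jensen's inequality, $\per A\geq\E[e^{c\Lambda(\Sigma^\omega)/2}]\geq e^{c\Lambda(A)/4}$.
\end{proof}

\end{document}
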